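# Equivalence of randomly translated sequences under smooth and rough noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an i.i.d. sequence $X$ and its translate $X+Y$ by an independent sequence of independent random variables have equivalent laws. The known necessary conditions and sufficient conditions do not match, even for standard normal $X$. Our criterion comes from a two-sided estimate of the Hellinger distance between a density $f$ and a location mixture $f*G$, uniform over all mixing measures $G$. The upper estimate holds for every positive density. The lower estimate holds for the smooth densities of the earlier literature and for two classes of nonsmooth densities, and it fails for a generic density. Explicit criteria are derived for normal, Laplace and Cauchy noise, and for Rademacher translations of arbitrary noise.

## 1. Introduction

A basic question about an infinite sequence of noisy observations is which perturbations of it can be detected with certainty. Let $X=(X_k)_{k\ge1}$ be i.i.d. with a density $f$ on $\mathbb R^d$ that is positive almost everywhere. For a deterministic sequence $a=(a_k)$, Kakutani's theorem [9] says that the laws of $X$ and $X+a$ are equivalent when

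$$\sum_k\int\Big(\sqrt{f(x-a_k)}-\sqrt{f(x)}\Big)^2dx<\infty, \tag{1}$$

and mutually singular otherwise. The terms of (1) can be read off the Fourier transform of $\sqrt f$. In this way Shepp [18] showed, on the line, that equivalence forces $a\in\ell_2$, and that every $a\in\ell_2$ gives equivalence exactly when $f$ has finite Fisher information; see also [3].

Our subject is the same question for a random translation. Let $Y=(Y_k)$ be independent of $X$, with independent coordinates $Y_k\sim G_k$. Call $Y$ *admissible* if $X$ and $X+Y$ have equivalent laws. The variable $X_k+Y_k$ has the mixture density $f*G_k$, so admissibility amounts to summability of the squared Hellinger distances $h^2(f,f*G_k)$. These distances are no longer quadratic forms, and the effects of different parts of $G_k$ may cancel. The problem is to describe the admissible sequences through the laws $G_k$.

Kitada and Sato [10] studied this problem on the line under the condition

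$$I_2(f)=\int (f'')^2/f<\infty .$$

Under that condition, Sato and Watari [17] proved that a symmetric $Y$ is admissible if $Y\in\ell_4$ almost surely. For Rademacher translations $Y_k=a_k\varepsilon_k$ and any $f$, Okazaki and Sato [15] proved that $a\in\ell_4$ is necessary. Other special translations are treated in [12, 13, 16]. For standard normal $X$, Hino [7], extending [10], showed that $Y$ is admissible if, for some $\epsilon>0$,

$$\sum_k\Big\{\mathbb P(|Y_k|>\epsilon)+\big(\mathbb E[Y_k;|Y_k|\le\epsilon]\big)^2+\big(\mathbb E[Y_k^2;|Y_k|\le\epsilon]\big)^2\Big\}<\infty. \tag{2}$$

The known necessary condition is (2) with the first term squared. Mizumachi and Sato [13] state the characterization problem and record that no necessary and sufficient condition is known even in the normal case. We are not aware of a later solution.

The distance $h(f,f*G)$ also appears in two statistical literatures. Lower bounds on the distance between mixture densities in terms of their mixing measures are developed in [4, 6, 14]. They concern mixing measures with bounded support or bounded moments, which cannot be assumed here. Work on sparse mixture detection [2, 5, 8] allows distant atoms. It gives fine results for particular families of mixing measures, and the polynomial order of the required sample size for general ones.

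Our main result is the estimate

$$h^2(f,f*G)\asymp\int\big(\sqrt f*G-\sqrt f\big)^2dx+\int\min(R_G,R_G^2)\,f\,dx, \tag{3}$$

where

$$R_G(x)=\int\Big(\frac{f(x-y)}{f(x)}-4\Big)_+dG(y).$$

The constants do not depend on $G$. The first term is a quadratic form that extends (1). The second increases with $G$ away from the origin, so nothing cancels in it. We prove (3) for all densities in the class of Kitada and Sato, which settles the problem under their hypothesis. We also prove it for two classes of densities that need not be continuous.

Section 2 contains the estimates. Theorem 1 gives the upper half of (3) for every $f$, with an absolute constant. Theorems 2 and 3 give the lower half for smooth and rough densities, and Theorem 4 treats Rademacher translations with no regularity assumption. Proposition 1 shows that the lower half is false for some $f$.

Section 3 turns these estimates into criteria for admissibility. In Section 4 the criteria are evaluated for normal, Laplace and Cauchy noise. In the normal case the result is a three-series theorem that closes the gap left by (2). The remaining proofs are in Section 5.

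### Notation

We fix a version of $f$ that is positive and finite everywhere, and put $g=\sqrt f$. The $L^2(\mathbb R^d)$ norm is $\|\cdot\|$, and $H^2$ is the usual Sobolev space. We write $\hat G(\xi)=\int e^{-i\xi\cdot y}dG(y)$.

For densities $f_1,f_2$, let $h^2(f_1,f_2)=\frac12\|\sqrt{f_1}-\sqrt{f_2}\|^2$ and $V(f_1,f_2)=\frac12\int|f_1-f_2|$. Then $V^2/2\le h^2\le V$. The function $h^2$ is jointly convex, and it does not increase when both arguments are convolved with the same probability measure. We abbreviate $h(f,f*G)$ to $h(G)$. Constants in $\lesssim$ and $\asymp$ may depend on $f$ but never on $G$.

Let $\psi(t)=\min(|t|,t^2)$ and $N(\varphi)=\int\psi(\varphi)f\,dx$. The functional $N$ is monotone in $|\varphi|$. It satisfies $N(\varphi_1+\varphi_2)\le4N(\varphi_1)+4N(\varphi_2)$, and $N(c\varphi)\le c^2N(\varphi)$ for $c\ge1$. Since $\psi(t)/6\le(\sqrt{1+t}-1)^2\le\psi(t)$ for $t\ge-1$,

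$$2h^2(G)\le N\big((f*G)/f-1\big)\le12h^2(G). \tag{4}$$

Finally, $G^{\rm in}$ and $G^{\rm out}$ are the restrictions of $G$ to $\{|y|\le1\}$ and $\{|y|>1\}$, and $p$ is the total mass of $G^{\rm out}$.

## 2. Hellinger distances to location mixtures

### 2.1. Two functionals and a basic inequality

**Definition 1.** The *energy* and the *overshoot* of a probability measure $G$ are

$$\mathcal E(G)=\|g*G-g\|^2,\qquad \mathcal O(G)=N(R_G).$$

Let $\rho(y)=\int g(x)g(x-y)\,dx$, and let $Y,Y'$ be independent with law $G$. Then

$$\mathcal E(G)=\mathbb E\big[\rho(Y-Y')-2\rho(Y)+1\big]=(2\pi)^{-d}\int|\hat g|^2\,|1-\hat G|^2\,d\xi. \tag{5}$$

**Theorem 1.** *There is an absolute constant $C$ such that, for all $d$, $f$ and $G$,*

$$h^2(G)\le C\{\mathcal E(G)+\mathcal O(G)\},\qquad \mathcal O(G)\le C\{h^2(G)+\mathcal E(G)\}.$$

The first inequality is the substantial one. The overshoot ignores every translation that multiplies the density by at most 4. The theorem says that the nonlinear effect of all those translations is controlled by the energy and the overshoot of the others.

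**Example 1.** Neither term can be dropped. For Laplace noise and $G=\delta_a$ with $a$ small, $\mathcal O(G)=0$ and $\mathcal E(G)=2h^2(G)$. For any $f$ and $G=(1-\eta)\delta_0+\eta\delta_a$, we have $\mathcal E(G)\to2\eta^2$ and $\mathcal O(G)\to\eta$ as $|a|\to\infty$.

**Definition 2.** The density $f$ *admits the inverse bound* if $\mathcal E(G)\lesssim h^2(G)$ for all $G$.

By Theorem 1, the estimate (3) holds if and only if $f$ admits the inverse bound.

### 2.2. Inverse bounds for smooth noise

The part of $G$ near the origin is measured by

$$m(G)=\Big|\int y\,dG^{\rm in}(y)\Big|+\int\min(|y|^2,1)\,dG(y).$$

Note that $p\le m(G)$. The next lemma needs no smoothness.

**Lemma 1.** *For every $f$, we have $m(G)\lesssim h(G)$.*

Consider the following assumption.

**(A1)** $\sqrt f\in H^2$.

**Theorem 2.** *Under* (A1), *we have $\mathcal E(G)\lesssim m(G)^2$. Hence $f$ admits the inverse bound, and*

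$$h^2(G)\asymp m(G)^2+\mathcal O(G).$$

**Remark.** On the line, $I_2(f)<\infty$ implies (A1). This follows from an inequality of Sato and Watari [17], whose short proof is recalled in Section 5.3.

### 2.3. Inverse bounds for rough noise

Without smoothness, two truncated moments no longer describe the small translations, and the full energy is needed. We consider two assumptions.

**(A2)** For some $K\ge1$, we have $f(x+y)\le Kf(x)$ for all $x$ and all $|y|\le1$.

**(A3)** The density $f$ is bounded, and is bounded away from zero on bounded sets. Outside some ball, $\sqrt f$ is $C^2$ with square integrable first and second derivatives.

Assumption (A2) holds for the Laplace, logistic and Student densities. It survives multiplication by any measurable function that is bounded above and away from zero. Assumption (A3) holds for densities proportional to $e^{-|x|^\beta}$, for every $\beta>0$, and it allows arbitrary roughness inside the ball.

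**Theorem 3.** *Under either* (A2) *or* (A3), *the density $f$ admits the inverse bound. Under* (A2), *moreover,*

$$h^2(G)\asymp\mathcal E(G)+N\big((f*G^{\rm out})/f\big). \tag{6}$$

For symmetric two-point measures no assumption is needed. Write $\Delta_yg(x)=g(x+y)-2g(x)+g(x-y)$.

**Theorem 4.** *For every $f$ and every $y\in\mathbb R^d$, the measure $G=\frac12(\delta_y+\delta_{-y})$ satisfies*

$$10^{-3}\|\Delta_yg\|^2\le h^2(G)\le16\|\Delta_yg\|^2.$$

For general $G$, some assumption on $f$ is unavoidable.

**Proposition 1.** *In the space of probability densities on $\mathbb R$ with the $L^1$ metric, the densities that are positive almost everywhere and do not admit the inverse bound form a residual set.*

## 3. Equivalence of the laws of translated sequences

We use Kakutani's theorem [9] in the following form. If $\mu_k$ and $\nu_k$ are equivalent probability measures for each $k$, then $\bigotimes\mu_k$ and $\bigotimes\nu_k$ are equivalent when $\sum_kh^2(\mu_k,\nu_k)<\infty$, and mutually singular otherwise. It applies here because $f$ and $f*G_k$ are positive. Summing the estimates of Section 2 over $k$ gives the next two theorems.

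**Theorem 5.** *Consider the series $\sum_k\mathcal E(G_k)$ and $\sum_k\mathcal O(G_k)$.*

(a) *Let $f$ be arbitrary, and suppose the first series converges. Then $Y$ is admissible if and only if the second series converges.*

(b) *Let $f$ satisfy one of* (A1)–(A3). *Then $Y$ is admissible if and only if both series converge.*

(c) *Under* (A1), *the first series in* (b) *may be replaced by $\sum_km(G_k)^2$.*

*Whenever $Y$ is not admissible, the laws of $X$ and $X+Y$ are mutually singular.*

**Theorem 6.** *Let $f$ be arbitrary, and let the $\varepsilon_k$ be independent random signs. The sequence $(a_k\varepsilon_k)$ is admissible if and only if*

$$\sum_k\|\Delta_{a_k}\sqrt f\|^2<\infty.$$

Thus random signs replace the first differences in (1) by second differences. For Laplace noise, $\hat g(\xi)$ is proportional to $(1+4\xi^2)^{-1}$, and the criterion becomes $a\in\ell_3$.

**Remark.** (i) The conclusion of Theorem 5(b) holds for all $Y$ only if $f$ admits the inverse bound. Otherwise there are measures $G^{(j)}$ with $\mathcal E(G^{(j)})>2^jh^2(G^{(j)})$. Repeat each $G^{(j)}$ exactly $\lceil1/\mathcal E(G^{(j)})\rceil$ times. As $\mathcal E\le4$, each block has total energy between 1 and 5, so the resulting sequence is admissible while its energies are not summable. By Proposition 1 this happens for a generic density. For such densities we do not obtain a complete criterion.

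(ii) The same repetition argument shows that $(a_k\varepsilon_k)$ is admissible for every $a\in\ell_s$ if and only if $\|\Delta_y\sqrt f\|^2=O(|y|^s)$. For $s=4$ this condition is (A1).

The criterion also yields a comparison principle, which is not apparent from Kakutani's series.

**Corollary 1.** *Let $f$ satisfy one of* (A1)–(A3), *and let $Y$ be admissible. Let $\tilde Y$ have independent symmetric coordinates with laws $\tilde G_k$. Suppose that, for some constant $c$, we have $\tilde G_k\le cG_k$ on $\mathbb R^d\setminus\{0\}$ for all $k$. Then $\tilde Y$ is admissible.*

*Proof.* We have $R_{\tilde G_k}\le cR_{G_k}$. By symmetry, the Fourier transform of $\tilde G_k$ differs from 1 by

$$\int(1-\cos\xi\cdot y)\,d\tilde G_k(y)\le c\,|1-\hat G_k(\xi)|.$$

Now apply (5) and Theorem 5(b). ∎

## 4. Examples

In this section $d=1$, and the overshoot is evaluated for three classical noise distributions.

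### 4.1. Normal noise

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. For a real random variable $Y$ with an independent copy $Y'$, define

$$\Lambda(Y)=\inf_{t\in\mathbb R}\Big\{\mathbb E\big[\Phi(Y-t);\,Y>1\big]+\mathbb E\big[e^{YY'}\Phi(t-Y-Y');\,Y>1,\,Y'>1\big]\Big\}.$$

If $\mathbb P(Y>1)>0$, the infimum is attained at the unique $t$ with $\mathbb E[e^{tY-Y^2/2};Y>1]=1$. The expression in braces is a truncated second moment of the kind used in [8].

**Theorem 7.** *Let $f=\phi$. For every $G$, with $Y\sim G$,*

$$h^2(G)\asymp m(G)^2+\Lambda(Y)+\Lambda(-Y).$$

*Consequently, a sequence $(Y_k)$ is admissible if and only if the three series*

$$\sum_k\big(\mathbb E[Y_k;|Y_k|\le1]\big)^2,\qquad\sum_k\big(\mathbb E\min(Y_k^2,1)\big)^2,\qquad\sum_k\{\Lambda(Y_k)+\Lambda(-Y_k)\}$$

*all converge.*

*Proof.* Put $M_\pm(x)=\mathbb E[e^{xY-Y^2/2};\pm Y>1]$ and $M=M_++M_-$. For $s\ge0$ we have $|(s-4)_+-s|\le4$ and $(s-4)_+\le(s-1)^2$. For $|y|\le1$ we have $|e^{xy-y^2/2}-1|\le|y|(1+|x|)e^{|x|}$. Therefore

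$$|R_G(x)-M(x)|\le m(G)\big\{4+(1+|x|)^2e^{2|x|}\big\}.$$

The function in braces is square integrable against $\phi$. By Theorem 2,

$$h^2(G)\asymp m(G)^2+N(M)\asymp m(G)^2+N(M_+)+N(M_-).$$

Unless it vanishes identically, $M_+$ increases continuously from $0$ to $\infty$. Hence

$$N(M_+)=\inf_t\Big\{\int_t^\infty M_+\phi\,dx+\int_{-\infty}^tM_+^2\phi\,dx\Big\},$$

and the infimum is attained where $M_+(t)=1$. Fubini's theorem identifies the two integrals with the two expectations in $\Lambda(Y)$. By symmetry, $N(M_-)=\Lambda(-Y)$. ∎

Letting $t\to-\infty$ gives $\Lambda(Y)\le\mathbb P(Y>1)$. Jensen's inequality, together with $\psi(t)\ge t^2/(1+t)$ for $t\ge0$, gives $\Lambda(Y)\ge\mathbb P(Y>1)^2/2$. These two extremes correspond to (2) and to the earlier necessary condition. The next example falls between them.

**Example 2.** Let $Y_k=a_k\zeta_k$ with $a_k>0$, where the $\zeta_k$ are i.i.d. and symmetric with $\mathbb P(|\zeta_1|>t)\asymp t^{-\alpha}$ for $t\ge1$. If $0<\alpha<4$, then $Y$ is admissible if and only if

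$$\sum_k\frac{a_k^\alpha}{\{\log(e+1/a_k)\}^{\alpha/2}}<\infty.$$

If $\alpha\ge4$, the condition is $a\in\ell_4$.

To prove this we may assume $a_k\to0$, since otherwise $\sum m(G_k)^2=\infty$. Let $G$ be the law of $Y=a\zeta_1$ with $a$ small, and put $\eta=a^\alpha$ and $s=\sqrt{\log(1/\eta)}$. Constants may now depend on the law of $\zeta_1$.

Take $t=s$ in the definition of $\Lambda(Y)$. The first expectation is at most

$$\mathbb P(Y>s/2)+\mathbb P(Y>1)\Phi(-s/2)\lesssim\eta s^{-\alpha}.$$

Since $M_+(x)\lesssim\eta e^{x_+^2/2}$, the second is $\lesssim\eta^2se^{s^2/2}=\eta^{3/2}s$. So $\Lambda(\pm Y)\lesssim\eta s^{-\alpha}$.

Conversely, $\mathbb P(X_1+Y>2s)\ge\frac12\mathbb P(Y>2s)\gtrsim\eta s^{-\alpha}$, while $\mathbb P(X_1>2s)\le\eta^2$. Thus $h^2(G)\gtrsim\eta s^{-\alpha}$.

Finally, $m(G)\asymp a^2$ if $\alpha>2$, and $a^2\lesssim m(G)\lesssim\eta s^2$ if $\alpha\le2$. In every case $h^2(G)\asymp a^4+\eta s^{-\alpha}$, which proves the claim.

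For instance, $Y_k=k^{-1/\alpha}\zeta_k$ with $0<\alpha<4$ is admissible exactly when $\alpha>2$. Throughout this family, (2) fails and the earlier necessary condition holds.

**Remark.** From $n$ i.i.d. observations, $\phi$ can be tested against $\phi*G_n$ with both error probabilities tending to zero if and only if $nh^2(G_n)\to\infty$. Theorem 7 therefore decides detectability for every sequence of mixing measures, including those on the detection boundaries of [2, 5].

### 4.2. Laplace and Cauchy noise

For these densities the overshoot depends only on the masses $p_j=G^{\rm out}([j,j+1))$, $j\in\mathbb Z$.

**Theorem 8.** (a) *For $f(x)=\frac12e^{-|x|}$, with $\rho(y)=(1+|y|/2)e^{-|y|/2}$,*

$$h^2(G)\asymp\mathbb E\big[\rho(Y-Y')-2\rho(Y)+1\big]+\sum_j\min\big(p_j,\,e^{|j|}p_j^2\big).$$

(b) *For $f(x)=\{\pi(1+x^2)\}^{-1}$,*

$$h^2(G)\asymp m(G)^2+\sum_j\min\big(p_j,\,(1+j^2)p_j^2\big).$$

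*In each case, $(Y_k)$ is admissible if and only if the right-hand side, evaluated at $G_k$, is summable over $k$.*

*Proof.* Both densities satisfy (A2), so (6) applies. For the Cauchy density, (A1) holds as well, so that $\mathcal E(G)\lesssim m(G)^2\lesssim h^2(G)$. It remains to evaluate the last term in (6).

Let $\nu(x)=p_{\lfloor x\rfloor}$. By (A2), $f*G^{\rm out}\asymp f*\nu\gtrsim\nu$ and

$$N(\nu/f)\asymp\sum_j\min\big(p_j,\,p_j^2/f(j)\big).$$

So it suffices to show that $N((f*\nu)/f)\lesssim N(\nu/f)$. Write $\nu=\nu_1+\nu_2$ with $\nu_1=\nu1_{\{\nu>f\}}$. Then $N(\nu/f)=\int\nu_1+\|\nu_2/g\|^2$, and $N((f*\nu_1)/f)\le\int\nu_1$. We need only check that $\|(f*\nu_2)/g\|\lesssim\|\nu_2/g\|$.

In the Laplace case, $(f*\nu_2)/g\le\frac12e^{-|\cdot|/2}*(\nu_2/g)$, and Young's inequality applies. In the Cauchy case, $f*f\le2f$, and the Cauchy–Schwarz inequality gives $(f*\nu_2)^2\le(f*f)\cdot\{f*(\nu_2^2/f)\}$. Divide by $f$ and integrate. ∎

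## 5. Proofs

### 5.1. Proof of the basic inequality

For a finite measure $Q$ on $\mathbb R^d$, put

$$L_Qv(x)=\int\{v(x-y)-v(x)\}\,dQ(y),\qquad\Gamma_Q(v)(x)=\int\{v(x-y)-v(x)\}^2\,dQ(y).$$

The main tool is a nonlocal version of the inequality $\int(v')^4/v^2\le9\int(v'')^2$ of Lions and Villani [11]; compare also [17]. In its proof, mixed second differences are handled by the Fourier form of the integrated Bochner identity familiar from [1].

**Lemma 2.** *Let $v\in L^2$ be positive. Put $u=v(x-y)/v(x)$ and*

$$\gamma_0(x)=\int\min\{(u-1)^2,1\}\,dQ(y),\qquad S(x)=\int(u-2)_+\,dQ(y).$$

(a) *With an absolute constant $C$,*

$$\|v\gamma_0\|^2\le C\big(\|L_Qv\|^2+\|L_Qv\|\,\|vS\|\big).$$

(b) *If $u\le K$ for all $x$ and all $y$ in the support of $Q$, then $\|\Gamma_Q(v)/v\|\le C(K)\|L_Qv\|$.*

Integration by parts is replaced by a pointwise inequality, which is proved in Section 5.3. For $a,b>0$, let

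$$\omega(a,b)=\frac{(b-a)^2}{a+b},\qquad\omega_0(a,b)=\min\Big\{\frac{(b-a)^2}a,\,a\Big\}.$$

**Lemma 3.** *For all $a,b,c,e>0$,*

$$\omega_0(a,b)\,\omega_0(a,c)\le36\,(c-a)\{\omega(a,b)-\omega(c,e)\}+4500\,(a-b-c+e)^2.$$

*Proof of Lemma 2.* Let $\Omega(x)=\int\omega(v(x),v(x-y))\,dQ(y)$. Since $\omega(a,b)\le a+b$, the function $\Omega$ is in $L^2$. So is $v\gamma_0$. Apply Lemma 3 with

$$a=v(x),\qquad b=v(x-y),\qquad c=v(x-z),\qquad e=v(x-y-z),$$

and integrate against $dQ(y)\,dQ(z)\,dx$. All terms are absolutely integrable, and the left-hand side gives $\|v\gamma_0\|^2$.

Without its constant, the first term on the right gives

$$\iint\{v(x-z)-v(x)\}\{\Omega(x)-\Omega(x-z)\}\,dQ(z)\,dx=\int\Omega\,(L_Qv+L_{\check Q}v)\,dx,$$

where $\check Q$ is the reflection of $Q$. By Plancherel's identity, $\|L_{\check Q}v\|=\|L_Qv\|$. So this term is at most $2\|\Omega\|\,\|L_Qv\|$.

For the second term, let $\lambda(\xi)=\int(1-e^{-i\xi\cdot y})\,dQ(y)$. Then $\int|1-e^{-i\xi\cdot y}|^2dQ(y)=2\operatorname{Re}\lambda(\xi)$, and the term equals

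$$(2\pi)^{-d}\int|\hat v|^2(2\operatorname{Re}\lambda)^2\,d\xi\le4\|L_Qv\|^2.$$

We have shown that

$$\|v\gamma_0\|^2\le72\,\|\Omega\|\,\|L_Qv\|+18000\,\|L_Qv\|^2.$$

Now $(u-1)^2/(1+u)\le\min\{(u-1)^2,1\}+(u-2)_+$, so $\|\Omega\|\le\|v\gamma_0\|+\|vS\|$. Absorbing the term that contains $\|v\gamma_0\|$ proves (a).

For (b) we may take $K\ge1$. Then $S\le K\gamma_0$ and $\Gamma_Q(v)/v\le K^2v\gamma_0$. Use (a) and absorb once more. ∎

*Proof of Theorem 1.* Use the notation of Lemma 2 with $v=g$ and $Q=G$. Put

$$\ell=\int(u-1)\,dG,\qquad\gamma=\int(u-1)^2\,dG,\qquad r=(f*G)/f.$$

Then

$$r-1=2\ell+\gamma,\qquad\mathcal E(G)=\|g\ell\|^2\ge N(\ell),\qquad R_G=\int(u^2-4)_+\,dG.$$

For $u\ge2$, we have $(u-1)^2-1=u(u-2)$ and $u(u-2)\le u^2-4\le2u(u-2)$. Hence

$$\gamma-\gamma_0\le R_G\le2\gamma. \tag{7}$$

The right half of (7) gives $R_G\le2|r-1|+4|\ell|$. Together with (4), this proves the second inequality of the theorem.

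The left half of (7) gives $|r-1|\le2|\ell|+\gamma_0+R_G$. By (4),

$$h^2(G)\le C\{\mathcal E(G)+\|g\gamma_0\|^2+\mathcal O(G)\}.$$

Both $(u-2)_+$ and its square are at most $(u^2-4)_+$. Thus $S\le R_G$ and, by Jensen's inequality, $S^2\le R_G$. It follows that $S^2\le\psi(R_G)$, so $\|gS\|^2\le\mathcal O(G)$. Lemma 2(a) now yields $\|g\gamma_0\|^2\le C\{\mathcal E(G)+\mathcal O(G)\}$. ∎

### 5.2. Proofs of the inverse bounds

In this subsection we write $m=m(G)$ and $h=h(G)$. The operators $L$ and $\Gamma$ are those of $Q=G^{\rm in}$. As in the deconvolution bounds of Nguyen [14], we pass from the mixture to the mixing measure by Fourier transformation and by mollification.

*Proof of Lemma 1.* Choose $\xi_0\in(0,1]$ such that $|\hat f|\ge1/2$ on $\{|\xi|\le\xi_0\}$. Since $|\hat f|\,|1-\hat G|\le2V(f,f*G)\le2\sqrt2\,h$, we have $|1-\hat G|\le6h$ on that ball.

The integral of $1-\cos\xi\cdot y$ over the ball is $\gtrsim\min(|y|^2,1)$. Taking real parts therefore gives $\int\min(|y|^2,1)\,dG\lesssim h$.

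For $|\xi|\le1$, we have $|\sin\xi\cdot y-\xi\cdot y\,1_{\{|y|\le1\}}|\le\min(|y|^2,1)$. Taking imaginary parts then gives $|\xi\cdot\int y\,dG^{\rm in}|\lesssim h$ for all $|\xi|\le\xi_0$. ∎

*Proof of Theorem 2.* Taylor's formula bounds the Fourier multiplier of $L$ by $(1+|\xi|^2)m$. So

$$\|L\varphi\|\lesssim m\|\varphi\|_{H^2}\qquad\text{for }\varphi\in H^2. \tag{8}$$

Also, for any $f$,

$$\big|\mathcal E(G)^{1/2}-\|Lg\|\big|\le2p\le2m. \tag{9}$$

Under (A1), these two bounds give $\mathcal E(G)\lesssim m^2$. Lemma 1 and Theorem 1 complete the proof. ∎

Suppose now that $f$ satisfies (A2). Let $\chi$ be a smooth density supported in the unit ball, and put $w=f*\chi$. Then $w\asymp f$, the density $w$ satisfies (A2), and $|\nabla w|+|\nabla^2w|\lesssim w$. By Taylor's formula,

$$|Lw^\theta|\lesssim m\,w^\theta,\qquad\Gamma(w^\theta)\lesssim m\,w^{2\theta}\qquad\text{for }\theta\in\{1,-\tfrac12\}. \tag{10}$$

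The next lemma passes from $Lf$, which is linear in $f$, to $L\sqrt f$.

**Lemma 4.** *Under* (A2), *we have $\|Lg\|\lesssim\|(Lf)/g\|+m$.*

*Proof.* Put $B=\|\Gamma(f)/f^{3/2}\|$, which is finite by (A2). Let $v=fw^{-1/2}$, so that $v\asymp g$. Write $D\varphi=\varphi(x-y)-\varphi(x)$. Then

$$Dv=w(x)^{-1/2}Df+f(x-y)\,Dw^{-1/2}.$$

By (A2) and (10), this gives $\Gamma(f)/w\lesssim\Gamma(v)+mf$. Hence $B\lesssim\|\Gamma(v)/v\|+m$. The ratio $v(x-y)/v(x)$ is bounded for $|y|\le1$, so Lemma 2(b) yields

$$B\lesssim\|Lv\|+m. \tag{11}$$

Next,

$$Lv=w^{-1/2}Lf+f\,Lw^{-1/2}+\int Df\;Dw^{-1/2}\,dG^{\rm in}(y).$$

By (10) and the Cauchy–Schwarz inequality, the square of the last term is $\lesssim m\,\Gamma(f)/f$. Also $\int\Gamma(f)/f\le B\|g\|=B$. So (11) becomes

$$B\lesssim\|(Lf)/g\|+m+\sqrt{mB},$$

which implies $B\lesssim\|(Lf)/g\|+m$.

Finally, $Lf=2gLg+\Gamma(g)$ and $\Gamma(g)\le\Gamma(f)/f$. Therefore $2\|Lg\|\le\|(Lf)/g\|+B$. ∎

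*Proof of Theorem 3.* Assume (A2) first. Convolution with $\chi$ does not increase the Hellinger distance, so $h(w,w*G)\le h$. We have

$$\frac{w*G^{\rm out}}w=\Big(\frac{w*G}w-1\Big)-\frac{Lw}w+p.$$

Apply (4) to the density $w$, and use (10) and Lemma 1. This gives $\int\psi((w*G^{\rm out})/w)\,w\,dx\lesssim h^2$. Since $w\asymp f$, and hence $w*G^{\rm out}\asymp f*G^{\rm out}$,

$$N\big((f*G^{\rm out})/f\big)\lesssim h^2. \tag{12}$$

The corresponding identity for $f$ is

$$\frac{f*G}f-1=\frac{Lf}f+\frac{f*G^{\rm out}}f-p. \tag{13}$$

With (4) and (12), it shows that $N((Lf)/f)\lesssim h^2$. As $|Lf|/f\le K$, we get $\|(Lf)/g\|\lesssim h$. Lemma 4, Lemma 1 and (9) now give $\mathcal E(G)\lesssim h^2$. This proves the inverse bound and, with (12), the lower bound in (6).

For the upper bound in (6), Lemma 2(b) and (9) give

$$\|(Lf)/g\|\le2\|Lg\|+\|\Gamma(g)/g\|\lesssim\|Lg\|\le\mathcal E(G)^{1/2}+2p.$$

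Since $\psi(t)\ge t^2/(1+t)$ for $t\ge0$, Jensen's inequality gives $p^2\le2N((f*G^{\rm out})/f)$. Insert these two bounds in (13) and use (4).

Now assume (A3), with the ball $\{|x|\le r_0\}$. Let $\kappa$ be smooth and compactly supported, with $0\le\kappa\le1$ and $\kappa=1$ on $\{|x|\le r_0+3\}$. Define

$$\tilde g=\kappa g+(1-\kappa)e^{-|x|},\qquad\tilde f=\tilde g^2.$$

Then $g-\tilde g\in H^2$, and $\tilde f$ is a constant multiple of a density satisfying (A2).

On $\{|x|\ge r_0+1\}$ we have $|\nabla\tilde f|+|\nabla^2\tilde f|\lesssim\tilde f$. So $|L\tilde f|\lesssim m\tilde f$ on $\{|x|\ge r_0+2\}$. On the complementary ball, $\tilde g$ is bounded below and

$$L\tilde f=Lf=(f*G-f)-(f*G^{\rm out}-pf).$$

Here $\|f*G-f\|^2\le8h^2\sup f$ and $|f*G^{\rm out}-pf|\le p\sup f$. Hence $\|(L\tilde f)/\tilde g\|\lesssim h+m$.

Lemma 4, applied to $\tilde f$, gives $\|L\tilde g\|\lesssim h+m$. By (8), $\|L(g-\tilde g)\|\lesssim m$. We conclude by (9) and Lemma 1. ∎

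*Proof of Theorem 4.* Put

$$a=g(x-y),\quad b=g(x),\quad c=g(x+y),\qquad b_0=\frac{a+c}2,\quad t=\frac{c-a}2,\quad W=\frac{t^2}{b_0}.$$

Let $A=b_0-b$ and $A'=\sqrt{b_0^2+t^2}-b$. Then $\|A\|^2=\frac14\|\Delta_yg\|^2$, $\|A'\|^2=2h^2$, and

$$0\le A'-A\le W/2. \tag{14}$$

We bound $W$ by telescoping. Let $F(a,b)=(b-a)^3/(a+b)$ and $\Theta(\beta)=F(a,\beta)-F(\beta,c)$. Direct calculation gives

$$\Theta(b_0)=\frac{2t^4}{4b_0^2-t^2}\ge\frac{W^2}2$$

and

$$\Theta'(\beta)=\frac{(\beta-a)^2(2\beta+4a)}{(a+\beta)^2}+\frac{(c-\beta)^2(2\beta+4c)}{(c+\beta)^2}.$$

Thus $0\le\Theta'(\beta)\le4\omega(a,\beta)+4\omega(c,\beta)$.

If $A\le0$, then $\Theta(b)\ge W^2/2$. Suppose $A>0$. The function $\omega$ is 3-Lipschitz in each variable, and $\omega(a,b_0)$ and $\omega(c,b_0)$ are at most $W$. So $\Theta'\le8W+24A$ on $[b,b_0]$, and

$$\Theta(b)\ge\frac{W^2}2-8WA-24A^2\ge\frac{W^2}4-88A^2.$$

In both cases, $W^2\le4\Theta(b)+352A_+^2$.

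As a function of $x$, $\Theta(b)$ is the difference of two translates of an integrable function, so its integral is zero. Hence $\|W\|\le20\|A_+\|$. Since $A_+\le\min(|A|,|A'|)$, (14) gives

$$\|A'-A\|\le10\min(\|A\|,\|A'\|).$$

So $\|A\|$ and $\|A'\|$ agree within a factor of 11, which implies the claim. ∎

### 5.3. Proofs of auxiliary results

*Proof of Lemma 3.* By homogeneity, take $a=1$. Put

$$\delta=b-1,\qquad t=c-1,\qquad q=1-b-c+e,\qquad s=1+b,\qquad s'=c+e.$$

Then $e-c=\delta+q$ and $s'=s+2t+q$. Let

$$T=t\Big\{\frac{\delta^2}s-\frac{(\delta+q)^2}{s'}\Big\}.$$

We must show that $\min(\delta^2,1)\min(t^2,1)\le36T+4500q^2$.

*Case 1: $|\delta|\le10|q|$.* If $t\ge0$, then $t\le s'$ and $T\ge-(\delta+q)^2$. If $t<0$, then $|t|\le s$ and $T\ge-\delta^2$. Either way, $T\ge-121q^2$. So the right-hand side is at least $144q^2\ge\delta^2$.

*Case 2: $|q|<|\delta|/10$.* Now $|\delta|\le s$ and $|\delta|\le2|\delta+q|\le2s'$. With $M=\delta^2t^2/(ss')$,

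$$T=2M+\frac{tq\delta^2}{ss'}-\frac{tq(2\delta+q)}{s'}.$$

The second term is at most $\sqrt{2M}\,|q|$ in absolute value. The third is at most $T_3=\frac52|tq\delta|/s'$ in absolute value. If $s\le4s'$, then $T_3\le5\sqrt M\,|q|$. If $s>4s'$, then $2|t|\ge s-s'-|q|\ge s/2$, and

$$T_3\le\frac{|t|\delta^2}{4s'}=\frac{sM}{4|t|}\le M.$$

Therefore

$$T\ge M-(5+\sqrt2)\sqrt M\,|q|\ge M/2-21q^2.$$

Finally, $s\le3\max(1,|\delta|)$ and $s'\le6\max(1,|\delta|)\max(1,|t|)$. Hence

$$\min(\delta^2,1)\min(t^2,1)\le18M\le36T+756q^2.$$

∎

*Proof of Proposition 1.* The quantities $\mathcal E(G)$ and $h(G)$ make sense for every density $f$, and for fixed $G$ they are continuous in $f$. So the set $\mathcal F_n$ of densities satisfying $\mathcal E(G)\le nh^2(G)$ for all $G$ is closed. The densities that are positive almost everywhere form a dense $G_\delta$ set, because for each $n$ the condition that $\{f=0\}\cap[-n,n]$ have measure less than $1/n$ is open and dense. It therefore suffices to show that $\mathcal F_n$ has empty interior.

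Fix a density $f_0$, a number $\eta\in(0,1)$ and a large integer $J$. Choose rationally independent $\lambda_1,\dots,\lambda_J\in(0,1/J)$, and let $G$ be uniform on these points. Let $Z=\sum_i\lambda_i\pi_i$, where the $\pi_i$ are independent Poisson variables with mean 1. The value of $Z$ determines all the $\pi_i$.

If $Y\sim G$ is independent of $Z$, the law of $Z+Y$ has density $J^{-1}\sum_i\pi_i$ with respect to the law of $Z$. So the squared Hellinger distance between these laws is at most $1/(2J)$. On the other hand, the total variation distance between the laws of $Z$ and $Z+\lambda_i$ is at least $\mathbb P(\pi_i=0)>1/3$.

Let $f_1$ be the density of $Z$ plus an independent uniform variable on a short interval $[0,\delta]$. Then $h^2(f_1,f_1*G)\le1/(2J)$. Total variation is lower semicontinuous under weak convergence, so for small $\delta$ we also have $V(f_1,f_1(\cdot-\lambda_i))\ge1/3$ for every $i$.

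Put $f=(1-\eta)f_0+\eta f_1$ and $\epsilon_J=\sup_{|y|\le1/J}V(f_0,f_0(\cdot-y))$, which tends to 0 as $J\to\infty$. By convexity, $h^2(G)\le\epsilon_J+1/(2J)$. Also $V(f,f(\cdot-\lambda_i))\ge\eta/3-\epsilon_J$. So for large $J$,

$$\mathcal E(G)^{1/2}\ge\int(g-g*G)\,g\,dx=\int h^2\big(f,f(\cdot-y)\big)\,dG(y)\ge\tfrac12(\eta/3-\epsilon_J)^2.$$

Thus $f\notin\mathcal F_n$ when $J$ is large, while $\int|f-f_0|\le2\eta$. ∎

*Proof that $I_2(f)<\infty$ implies* (A1). Here $f$ and $f'$ are locally absolutely continuous, as in [10]. By the Cauchy–Schwarz inequality, $f''\in L^1$. So $f'$ has limits at $\pm\infty$, and they vanish because $f$ is integrable. For $\epsilon>0$, integration by parts gives

$$\int_{-T}^T\frac{(f')^4}{(f+\epsilon)^3}=\frac32\int_{-T}^T\frac{(f')^2f''}{(f+\epsilon)^2}+o(1)\qquad(T\to\infty).$$

Another use of the Cauchy–Schwarz inequality yields $\int(f')^4/(f+\epsilon)^3\le\frac94I_2(f)$. Therefore

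$$\big(\sqrt{f+\epsilon}\big)''=\frac{f''}{2(f+\epsilon)^{1/2}}-\frac{(f')^2}{4(f+\epsilon)^{3/2}}$$

is bounded in $L^2$ uniformly in $\epsilon$. Letting $\epsilon\to0$ shows that $g''\in L^2$. Since $g\in L^2$, we have $g\in H^2$. ∎
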